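\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\begin{document}

\begin{center}{\Large\bf Generalized dressing method on moving spectral curves
for the extended discrete KP hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 12pt
{\small\noindent{\bf Abstract}
We extend the generalized dressing method for the extended discrete KP
hierarchy (exDKPH) from the variation of constants to the variation of the
whole spectral curve. A family of algebro-geometric Lax operators of genus $g$
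with $s$ solitons solves the exDKPH with $N$ sources if and only if it admits a
meromorphic operator of Loewner type of rank at most $N$. A general motion of
the curve needs exactly $\lfloor 3g/2\rfloor+s$ sources. A single source can
move a branch point arbitrarily and can change the genus. It can also carry any
of these Lax operators to any other in finite time, up to any prescribed order
in $\D^{-1}$.}

\section{Introduction}

Soliton equations with self-consistent sources go back to Mel'nikov \cite{Mel}.
They form hierarchies in which a squared eigenfunction symmetry is added to one
of the flows \cite{LZL}. Yao, Liu and Zeng \cite{YLZ} obtained the extended
discrete KP hierarchy (exDKPH) in this way. They solved it by a dressing
operator whose kernel contains arbitrary functions $\alpha_i(\tau_k)$. This
gives $N$ solitons with fixed spectral parameters, driven by $N$ sources.

For related systems, later work supplied bilinear identities \cite{LLZ} and an
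explanation of the sources by binary Darboux transformations \cite{DL,CDM}. The
work closest to ours is that of Grinevich and Taimanov \cite{GT} on the
continuous KP equation (see also \cite{Tai}). They attach $N$ double points to a
Riemann surface of any genus, and show that $N$ sources can create and remove
these points. In their finite-gap solutions, and in all others with finitely
many sources known to us, the underlying Riemann surface is fixed.

In this paper all the spectral data depend on $\tau_k$. We consider curves of any
genus $g$ with any number $s$ of double points, and prove the following.
\begin{itemize}
\item We give a dressing formula for a moving curve, and show that it yields
every solution of the exDKPH in this class (Propositions \ref{p:direct} and
\ref{p:conv}). The solitons of \cite{YLZ} are the case of a fixed rational curve.
\item A general motion of the curve, together with an arbitrary motion of the
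divisor and the soliton phases, is produced by $\lfloor 3g/2\rfloor+s$ sources
and by no fewer (Proposition \ref{p:number}).
\item One source suffices to pass between any two such solutions, even of
different genera (Propositions \ref{p:branch} and \ref{p:join}).
\end{itemize}

Several ideas are borrowed. Orlov and Schulman \cite{OS} obtained the Virasoro
symmetries of KP by expanding products of wave functions near the diagonal.
Grinevich and Orlov \cite{GO} showed that these symmetries deform the spectral
curve. Our functions $\chi_i$ are versions of their Cauchy--Baker--Akhiezer
kernel, whose expression as a lattice sum comes from \cite{KN}. Related
variational formulas of Rauch type are in \cite{KK}. Sources are counted by a
codimension in \cite{HL}, for the constrained KP hierarchy, and by the rank of a
matrix in \cite{CDM}. The facts that we use about Schiffer variations and secant
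varieties of curves are classical; see \cite{Gar,Gin}.

Sec.2 recalls the exDKPH. Sec.3 develops the dressing approach on a moving curve
and proves its converse. The number of sources is found in Sec.4, and Sec.5
treats solutions with one source.

\section{The extended discrete KP hierarchy}

Let $\G$ be the shift $l\mapsto l+1$ on $\mathbb Z$ and let $\D=\G-1$, so that
$\D^{-1}=\G^{-1}+\G^{-2}+\cdots$. We identify $A=\sum_j A_{l,l+j}\G^j$ with the
matrix $(A_{lj})$. The adjoint $A^*$ is then the transpose. Put
\[
L=\D+f_0+f_1\D^{-1}+\cdots,\qquad B_n=L^n_+ .
\]
Fix $k\ge1$ and write $\tau=\tau_k$, with a dot for $d/d\tau$. The exDKPH with
$N$ sources \cite{YLZ} is
\begin{subequations}\label{ex}
\begin{align}
L_{t_n}&=[B_n,L],\label{exa}\\
L_{\tau}&=[B_k+R,L],\qquad R=\sum_{i=1}^N\psi_i\D^{-1}\phi_i,\label{exb}\\
\psi_{i,t_n}&=B_n(\psi_i),\qquad \phi_{i,t_n}=-B_n^*(\phi_i).\label{exc}
\end{align}
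\end{subequations}
The choices $(n,k)=(1,2)$ and $(2,1)$ give the two types of discrete KP equation
with self-consistent sources (DKPESCS).

We use the times $t=(t_1,\dots,t_M)$. Here $M$ is any integer with $M\ge k$ and
$M\ge 2(g+s)$ for all the data considered. Unless stated otherwise, the
coefficients are meromorphic in $(t,\tau)$ for each $l$.

Suppose $L=W\D W^{-1}$ with $W=1+\sum_{j\ge1}w_j\D^{-j}$, and set
\begin{equation}\label{wave}
\Psi_l=\Big(1+\sum_{j\ge1}w_j(l)z^{-j}\Big)(1+z)^le^{\xi},\qquad
\xi=\sum_{n=1}^M t_nz^n+\tau z^k .
\end{equation}
Every Laurent series in $z^{-1}$, multiplied by $e^\xi$, has a unique expansion
of the form $\sum_{j\le n}c_j\Psi_j$.

\begin{lemm}\label{l:formal}
Equation (\ref{exb}) holds if and only if there is a formal series
$m=\sum_{j\ge1}m_jz^{-j}$, independent of $l$, such that
\begin{equation}\label{lin}
(\pa_\tau+m)\Psi_l=(B_k\Psi)_l+\sum_{i=1}^N\psi_i(l)\sum_{j<l}\phi_i(j)\Psi_j .
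\end{equation}
\end{lemm}
\begin{proof}
Since $L_\tau=[W_\tau W^{-1},L]$, equation (\ref{exb}) says that
\[
W^{-1}(B_k+R)W-W^{-1}W_\tau-\D^k
\]
commutes with $\D$. This operator has negative order, so the condition is that
it equals some $m(\D)$. That is,
$W_\tau+W\D^k+Wm(\D)=(B_k+R)W$. Applied to $(1+z)^le^\xi$, this identity is
(\ref{lin}).
\end{proof}

\section{Dressing approach on a moving curve}

\subsection{Algebro-geometric dressing for the discrete KP hierarchy}

A \emph{datum of type $(g,s)$} consists of
\begin{itemize}
\item a compact Riemann surface $C$ of genus $g$ with distinct points
$P,Q$, $a_1,b_1,\dots,a_s,b_s$, whose sum is denoted by $S$;
\item a function $z$, meromorphic near $P$, with a simple pole at $P$;
\item a divisor $D$ of degree $g+s$, disjoint from $S$ and not necessarily
effective;
\item nonzero numbers $\alpha_1,\dots,\alpha_s$.
\end{itemize}
Let $\hat C$ be the nodal curve obtained by gluing each $a_j$ to $b_j$.

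Consider the meromorphic functions on $C\setminus\{P,Q\}$ with finitely many
poles. Let $V$ be the subspace defined by
\begin{equation}\label{V}
(f)+D\ge0,\qquad f(a_j)=\alpha_jf(b_j),\quad j=1,\dots,s .
\end{equation}
The class $[f]$ of a function modulo $V$ is its \emph{defect}. It records the
failure of (\ref{V}), and is a finite sum of local terms at points of $\hat C$.

In this section we also allow $\alpha_j=0$. In that case $V$ is the space of the
datum of type $(g,s-1)$ with divisor $D-a_j$.

A \emph{wave function} is a meromorphic function $f$ on $C\setminus P$ such that
$fe^{-\xi}$ is meromorphic at $P$. Let $\deg f$ be the order of the pole of
$fe^{-\xi}$ at $P$, and let $\ord f$ be the order of the zero of $f$ at $Q$. Put
\[
H(l,n)=\{\text{wave functions } f\in V:\ \ord f\ge l,\ \deg f\le n\}.
\]
We call $(t,\tau)$ \emph{regular at $l$} if $H(l,l-1)=0$. The next lemma is the
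classical existence theorem for Baker--Akhiezer functions \cite{Kr,Mum}.

\begin{lemm}\label{l:BA}
For each datum, each $\tau$ and each $l$, the values of $t$ that are not regular
at $l$ form a proper analytic subset of $\mathbb C^M$. At a point regular at $l$:
\begin{enumerate}
\item[(a)] there is a unique $\Psi_l\in H(l,l)$ with an expansion (\ref{wave});
\item[(b)] every defect is the defect of a unique wave function $\chi$ with
$\ord\chi\ge l$ and $\deg\chi\le l-1$.
\end{enumerate}
If the datum and the defect depend holomorphically on $\tau$, these functions
are meromorphic in $(t,\tau)$ and holomorphic at the regular points.
\end{lemm}

Indeed, $H(l,l-1)$ is the space of sections of a line bundle of degree $g+s-1$
on $\hat C$, so $h^0=h^1$. As $t$ varies, this bundle runs over the generalized
Jacobian. Off the theta divisor both numbers vanish, which gives (a) and (b).
The functions are expressed by theta functions of $C$, and the $s$ gluing
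conditions are solved by Cramer's rule.

The points regular at all $l$ are dense, so meromorphic identities need only be
checked there. At such a point $\ord\Psi_l=l$, and $\Psi_l,\dots,\Psi_n$ is a
basis of $H(l,n)$.

The expansion (\ref{wave}) defines $W$, and $L=W\D W^{-1}$ is the \emph{Lax
operator of the datum}. The function $\pa_{t_n}\Psi_l-(B_n\Psi)_l$ lies in
$H(l,l-1)$. Hence
\begin{equation}\label{tn}
\pa_{t_n}\Psi_l=(B_n\Psi)_l ,
\end{equation}
and (\ref{exa}) holds.

Let $h$ be meromorphic on $C$, with no zeros or poles on $S$ and with $h(P)=1$.
The substitution
\begin{equation}\label{gauge}
D\mapsto D-(h),\qquad \alpha_j\mapsto\alpha_jh(a_j)/h(b_j)
\end{equation}
multiplies $\Psi_l$ by $h$ and does not change $L$.

\subsection{Dressing approach for exDKPH}

Now let the whole datum depend holomorphically on $\tau$ in a disc $T$. The
curves form a smooth family $\cC\to T$, and the marked points are sections of it.

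A \emph{Loewner operator} is an operator $\nabla=X+m$, where $X$ is a
meromorphic vector field on $\cC$ with $X\tau=1$ and $m$ is a meromorphic
function on $\cC$. We require, for $\tau$ outside a discrete set, that
\begin{enumerate}
\item[(L1)] near $P$, $Xz=0$ and $m=O(z^{-1})$;
\item[(L2)] near $Q$, both $X$ and $m$ are holomorphic, and $X$ is tangent to
the section $Q$.
\end{enumerate}
By (L1), $X$ is the continuation of the derivative $\pa_\tau$ at fixed $z$.

Let $f$ be a holomorphic family of elements of $V$, and take a fibre
$\tau=\tau_0$ that is not contained in the polar set of $\nabla$. The defect of
$\nabla f$ on this fibre depends only on the restriction of $f$ to it. For if
$f=(\tau-\tau_0)f_1$, then $\nabla f=f_1\in V$ on the fibre.

This defect involves only finite jets of $f$, regarded as a section of
$\mathcal O(D)$, at finitely many points. These points are the poles of $\nabla$,
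the points of $D$, and the $a_j,b_j$. So near every $\tau_0$ outside a discrete
set, the map $f\mapsto[\nabla f]$ is a finite matrix holomorphic in $\tau$. We
call its generic rank $\rank\nabla$.

If $\rank\nabla\le N$, then near every $\tau_0$ outside a discrete set we can
write
\begin{equation}\label{dec}
[\nabla f]=\sum_{i=1}^N\rho_i(f)\,\pi_i .
\end{equation}
Here the $\pi_i$ are defects and the $\rho_i$ are linear forms on finite jets.
Both are holomorphic in $\tau$ and independent of $t$.

Let $\chi_i(l)$ be the function of Lemma \ref{l:BA}(b) with defect $\pi_i$, and
define
\begin{equation}\label{src}
\psi_i(l)=\rho_i(\Psi_l),\qquad
\phi_i(l)=\big(z^{-l}e^{-\xi}\chi_i(l+1)\big)\big|_{P}.
\end{equation}

\begin{prop}\label{p:direct}
Suppose a Loewner operator satisfies (\ref{dec}) on a disc. Then the Lax
operator of the family and the functions (\ref{src}) solve the exDKPH
(\ref{ex}) on that disc.
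\end{prop}

The proof rests on the following lemma.

\begin{lemm}\label{l:chi}
As a series at $P$, $\chi_i(l)=\sum_{j<l}\phi_i(j)\Psi_j$. Moreover
$\phi_{i,t_n}=-B_n^*(\phi_i)$.
\end{lemm}
\begin{proof}
The difference $\chi_i(l+1)-\chi_i(l)$ has zero defect, so it lies in $H(l,l)$.
Comparing leading terms shows that it equals $\phi_i(l)\Psi_l$. Since
$\deg\chi_i(j)\to-\infty$ as $j\to-\infty$, summation gives the first claim.

As $\pi_i$ does not depend on $t$, the wave function $\pa_{t_n}\chi_i(l)$ has
zero defect. Its order at $Q$ is at least $l$. It is therefore a combination of
the $\Psi_j$ with $j\ge l$. Now differentiate the series and use (\ref{tn}).
Since $B_n$ is upper triangular, the coefficient of $\Psi_j$ for $j<l$ is
\[
\phi_{i,t_n}(j)+\sum_{j'\le j}\phi_i(j')(B_n)_{j'j}
=\big(\phi_{i,t_n}+B_n^*(\phi_i)\big)(j).
\]
This must vanish, and $l$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:direct}]
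Applying $\rho_i$ to (\ref{tn}) gives the first equation of (\ref{exc}), and
Lemma \ref{l:chi} gives the second. Consider the wave function
\[
\Phi=\nabla\Psi_l-(B_k\Psi)_l-\sum_{i=1}^N\psi_i(l)\chi_i(l).
\]
Its defect is zero by (\ref{dec}), and $\ord\Phi\ge l$ by (L2). By (L1) and the
definition of $B_k$, both $\nabla\Psi_l$ and $(B_k\Psi)_l$ have the form
$z^k\Psi_l+O(z^{l-1})e^\xi$ at $P$. Thus $\Phi\in H(l,l-1)=0$. By Lemma
\ref{l:chi}, the expansion of the identity $\Phi=0$ at $P$ is (\ref{lin}).
Lemma \ref{l:formal} now gives (\ref{exb}).
\end{proof}

The converse holds with no assumption on the form or growth of the sources. It
does not even use (\ref{exc}).

\begin{prop}\label{p:conv}
Suppose the Lax operator of a holomorphic family of data satisfies (\ref{exb})
with some functions $\psi_i,\phi_i$, $i=1,\dots,N$. Then the family has a Loewner
operator of rank at most $N$. Hence, near a general $\tau$, the least number of
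sources for $L$ is the least rank of a Loewner operator.
\end{prop}
\begin{proof}
Fix a value of $t$ with the following properties: for every $l$, the functions
$\Psi_l,\psi_i(l),\phi_i(l)$ restrict to meromorphic functions of $\tau$, and
$(t,\tau)$ is regular at $l$ for general $\tau$. Such a value exists by Baire's
theorem.

Let $\KK$ be the field of meromorphic functions on $T$. Let $\nabla=\pa_\tau+m$
be the formal operator given by Lemma \ref{l:formal}. Let $U_l$ be the
$\KK$-span of the $\Psi_j$ with $j\ge l$. For $f=\sum c_j\Psi_j\in U_l$, equation
(\ref{lin}) gives
\[
\nabla f\equiv\sum_{i=1}^N\Big(\sum_jc_j\psi_i(j)\Big)
\sum_{j'<l}\phi_i(j')\Psi_{j'} \pmod{U_l}.
\]
Define $U_l^0\subset U_l$ by the $N$ equations $\sum_jc_j\psi_i(j)=0$. Then
\begin{equation}\label{codim}
\nabla U_l^0\subset U_l,\qquad \dim_\KK U_l/U_l^0\le N .
\end{equation}

\emph{Continuation to the curve.} Choose $\KK$-independent $h_1,h_2\in U_0^0$.
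Their ratio $u=h_2/h_1$ is meromorphic on $\cC$ and is nonconstant on a general
fibre. At $P$ we have
\[
\pa_\tau u\big|_z=\frac{h_1\nabla h_2-h_2\nabla h_1}{h_1^2}.
\]
By (\ref{codim}), the right side is the expansion of a meromorphic function
$u_1$ on $\cC$. Since $d\tau\wedge du\not\equiv0$, there is a unique meromorphic
vector field $X$ with $X\tau=1$ and $Xu=u_1$. Near $P$ it is $\pa_\tau|_z$.

Regard $\nabla h_1$ as an element of $U_0$. Then $(\nabla h_1-Xh_1)/h_1$ is
meromorphic on $\cC$, and its expansion at $P$ is $m$. So $\nabla=X+m$ is a
global operator satisfying (L1). By analytic continuation, (\ref{codim}) holds
for this global operator.

\emph{The point $Q$.} Take coordinates $(\tau,w)$ in which $Q$ is $w=0$, and
write $\nabla=\pa_\tau+p\,w\pa_w+m$. Suppose that $p$ or $m$ has a pole along
$w=0$. Then for some $r\ge1$,
\[
p=p_0w^{-r}+\cdots,\qquad m=\mu_0w^{-r}+\cdots,\qquad (p_0,\mu_0)\ne(0,0).
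\]
The number $\dim U_l/U_l^0$ is monotone in $l$ and is at most $N$. So
$U_l^0\ne U_{l+1}^0$ for all but finitely many $l$. Choose such an $l$ with
$lp_0+\mu_0\ne0$, and take $f\in U_l^0\setminus U_{l+1}^0$. Then $\ord f=l$ and
$\ord\nabla f=l-r$. This contradicts (\ref{codim}), and (L2) follows.

\emph{The rank.} For large $n$ and general $\tau$, the Riemann--Roch theorem
shows that $H(0,n)$ realizes all jets of elements of $V$ that enter the map
$f\mapsto[\nabla f]$. By (\ref{codim}), this map vanishes on a subspace of
$H(0,n)$ of codimension at most $N$. So $\rank\nabla\le N$. The last assertion
now follows from Proposition \ref{p:direct}.
\end{proof}

\begin{exam}\label{e:const}
Let only the $\alpha_j$ vary, and take $\nabla=\pa_\tau$. The defect of $\nabla f$
consists of the jumps
\[
(\nabla f)(a_j)-\alpha_j(\nabla f)(b_j)=\dot\alpha_jf(b_j).
\]
We get one source $\psi_j=\dot\alpha_j\Psi_l(b_j)$ for each varying $\alpha_j$.
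When $C$ is the $z$-sphere and $Q$ is the point $z=-1$, these are the solitons
of \cite{YLZ}, up to normalization. For $g>0$ they are lattice versions of the
solutions in \cite{GT}.
\end{exam}

\begin{exam}\label{e:loew}
Let the $\alpha_j$ be constant. Let $X$ be tangent to $S$ and to $D$, with
$Xz=0$. Suppose its only poles are at points $x_1,\dots,x_N$ outside $S$ and $D$,
and that in local coordinates $w_i$ centred at them
\begin{equation}\label{simple}
X=\pa_\tau+\big(c_iw_i^{-1}+O(1)\big)\pa_{w_i}.
\end{equation}
Then $\nabla=X$ satisfies (\ref{dec}), where $\pi_i$ is the polar part $w_i^{-1}$.
The sources are
\[
\psi_i(l)=c_i\,(\pa_{w_i}\Psi_l)(x_i).
\]
Take $N=1$. For $g=0$, in a global coordinate $u$ with $P=\infty$, the marked
points obey the chordal Loewner equation $\dot u=c/(u-x)$. For
$C=\mathbb C/(\mathbb Z+\omega\mathbb Z)$ and $P=0$ they obey
\[
\dot u=c\,\big(\zeta(u-x)+\zeta(x)\big),\qquad \dot\omega=-2\pi\sqrt{-1}\,c,
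\qquad \zeta(u)=\pa_u\log\vartheta_1(u|\omega).
\]
The functions $c(\tau)$ and $x(\tau)$ are arbitrary as long as $x$ avoids the
marked points. So one source can change the modulus $\omega$.
\end{exam}

\noindent{\bf Remark.} In Example \ref{e:loew} the source $\psi_i$ is a
derivative of a Bloch function with respect to the spectral parameter. In
general it contains terms linear in $l$ and $t$. There is thus no conflict with
the conservation laws of \cite{GT}, where the products of sources are periodic.

\section{The number of sources}

Let $g+s\ge1$, and let $\Theta$ and $K$ be the tangent and canonical bundles of
$C$. The velocity of a family of marked curves $(C,S)$ in the moduli space
$\mathcal M_{g,2s+2}$ is its Kodaira--Spencer class
\[
\kappa\in H^1(C,\Theta(-S))=H^0(C,2K+S)^* .
\]
This space has dimension $d=3g-1+2s$. We add a level structure where necessary,
so that the moduli space is a smooth variety with a universal family.

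For $x\notin S$ with local coordinate $w$, the \emph{Schiffer class} $\sigma(x)$
is the class of the cocycle $w^{-1}\pa_w$. Up to a constant factor, it is the
evaluation of quadratic differentials at $x$. With a suitable sign convention,
\begin{equation}\label{KS}
\kappa(\tau)=\sum_{i=1}^Nc_i(\tau)\,\sigma(x_i(\tau))
\end{equation}
holds on a disc if and only if $\pa_\tau$ has a lift $X$ tangent to $S$ whose
only poles are (\ref{simple}). Indeed, the groups $H^1(C,\Theta(-S))$ form a
vector bundle over the disc, and the difference of the two sides of (\ref{KS})
is the obstruction to patching local lifts.

\begin{prop}\label{p:number}
Put $N_0=\lfloor3g/2\rfloor+s$. There is a dense Zariski open subset $\Omega$ of
the tangent bundle of $\mathcal M_{g,2s+2}$ with the following property. Let a
holomorphic family of marked curves have $\kappa(\tau_0)\in\Omega$. Then near
$\tau_0$:
\begin{enumerate}
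\item[(a)] for any holomorphic $D(\tau)$ and $\alpha_j(\tau)\ne0$, any initial
$z$ at $\tau_0$ can be continued so that $L$ solves the exDKPH with $N_0$
sources;
\item[(b)] no choice of $z(\tau)$, $D(\tau)$ and $\alpha_j(\tau)\ne0$ gives a
solution with fewer than $N_0$ sources.
\end{enumerate}
\end{prop}

Note that $N_0=\lceil d/2\rceil$. We first prove two lemmas.

Let $\nabla=X+m$ be a Loewner operator, and work near a general $\tau$. At a pole
of $X$ or at a marked point, choose a coordinate $w$ vanishing on that section,
and write $X=\pa_\tau+v\pa_w$. Let $E'$ be the divisor of poles of $v$ on
$C\setminus S$. Let $r_j,r_j'\ge0$ be the orders of the poles of $v/w$ at $a_j$
and $b_j$.

\begin{lemm}\label{l:lower}
If all $\alpha_j\neq0$, then
$\rank\nabla\ge\deg E'+\sum_{j=1}^s\max(r_j,r_j')$.
\end{lemm}
\begin{proof}
The rank is a sum of local ranks, one for each point outside $S$ and one for each
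pair $(a_j,b_j)$. In a local trivialization of $\mathcal O(D)$, write
$\nabla=\pa_\tau+p\,w\pa_w+\mu$ with $p=v/w$. Let $r$ be the larger of the pole
orders of $p$ and $\mu$. We need only consider $r\ge1$. Then
\[
\nabla w^i=(ip_0+\mu_0)w^{i-r}+\cdots,
\]
and $ip_0+\mu_0$ vanishes for at most one integer $i$.

At a point of multiplicity $n\ge1$ in $E'$ we have $r\ge n+1$. At least $r-1$ of
the functions $\nabla w^i$, $0\le i<r$, have poles of distinct orders. So the
local rank is at least $n$.

At $a_j$ we have $r\ge r_j$. For $0\le i\le r$, let $h_i=w^i$ near $a_j$. Near
$b_j$, let $h_0=1/\alpha_j$ and $h_i=0$ for $i\ge1$. These germs satisfy
(\ref{V}). At least $r$ of the $\nabla h_i$ have exact order $i-r$ at $a_j$.
Among them, those with $i<r$ have poles of distinct orders. The one with $i=r$,
if it occurs, is finite and nonzero at $a_j$ and zero at $b_j$. Their defects are
therefore independent, and the local rank is at least $r_j$. By symmetry it is
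also at least $r_j'$.
\end{proof}

The second lemma is Terracini's argument for the secant varieties of a curve.

\begin{lemm}\label{l:terr}
Let $Y$ be a finite-dimensional space of meromorphic sections of a line bundle
on $C$, and let $2N\ge\dim Y$. The map that sends $(x_i,c_i)_{i=1}^N$ to the
linear form $q\mapsto\sum_ic_iq(x_i)$ on $Y$ is a submersion at a general point.
\end{lemm}
\begin{proof}
If all $c_i\ne0$, the annihilator of the image of the differential consists of
the $q\in Y$ with double zeros at all $x_i$. The Wronskian of two independent
sections is not identically zero. So a double zero at a general point lowers the
dimension of a space of sections by two, or reduces the space to zero. After $N$
such steps nothing is left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:number}]
(b) For an effective divisor $E$, let $\langle E\rangle$ be the kernel of
\[
H^1(C,\Theta(-S))\to H^1(C,\Theta(E-S)).
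\]
Its dimension is at most $\deg E$. Suppose there is a solution with $N<N_0$
sources, and take the Loewner operator of Proposition \ref{p:conv}. Its field
$X$ is a global lift of $\pa_\tau$, holomorphic at $P$ and $Q$ and tangent to
them. With Lemma \ref{l:lower}, this gives for general $\tau$
\begin{equation}\label{bad}
\kappa\in\Big\langle E'+\sum_j(r_ja_j+r_j'b_j)\Big\rangle,\qquad
\deg E'+\sum_j\max(r_j,r_j')\le N_0-1 .
\end{equation}

The classes that satisfy some relation (\ref{bad}) form a constructible subset
$Z$ of the tangent bundle. On a fixed marked curve, $E'$ depends on at most
$\deg E'$ parameters. Each fibre of $Z$ is thus a finite union of sets of
dimension at most
\[
2\deg E'+\sum_j(r_j+r_j')\le2(N_0-1)<d .
\]
So the closure $\bar Z$ is a nowhere dense subvariety. If
$\kappa(\tau_0)\notin\bar Z$, then (\ref{bad}) fails for all $\tau$ near
$\tau_0$, a contradiction.

(a) Take $N=N_0$ and consider the morphism
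\[
(C,S,x_i,c_i)\mapsto\Big(C,S,\sum_ic_i\sigma(x_i)\Big)
\]
to the tangent bundle. Restrict it to the Zariski open set on which it is a
submersion, the $x_i$ are distinct and outside $S$, and $E=x_1+\dots+x_{N_0}$
satisfies
\begin{equation}\label{nonsp}
H^1(\hat C,\mathcal O(E))=0 .
\end{equation}
This set is nonempty over every marked curve. This follows from Lemma
\ref{l:terr} and from $N_0\ge g+s$, since $g+s$ is the arithmetic genus of
$\hat C$. Its image is therefore dense and Zariski open. Let $\Omega$ be this
image with $\bar Z$ removed.

If $\kappa(\tau_0)\in\Omega$, the implicit function theorem gives holomorphic
$x_i(\tau)$ and $c_i(\tau)$ satisfying (\ref{KS}) and (\ref{nonsp}). Let $X$ be
the corresponding lift. It is holomorphic near $P$ and tangent to $P$, so the
equation $Xz=0$ continues any initial $z$.

It remains to construct $m$. We define local functions $m_{\rm loc}$ as follows.
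Away from $S$, put $m_{\rm loc}=-X\gamma/\gamma$, where $\gamma$ is a local
generator of $\mathcal O(D)$. Near $a_j$, put $m_{\rm loc}=-\dot\alpha_j/\alpha_j$.
Near $b_j$, $P$ and $Q$, put $m_{\rm loc}=0$. On overlaps these functions differ
by sections of $\mathcal O(E)$.

By (\ref{nonsp}), there is a meromorphic function $m$ on $\cC$ such that each
$m-m_{\rm loc}$ is a local section of $\mathcal O(E)$ on the family of nodal
curves. After subtracting a function of $\tau$, we have $m(P)=0$. Then
$\nabla=X+m$ is a Loewner operator, and
\begin{equation}\label{jump}
m(a_j)-m(b_j)=-\dot\alpha_j/\alpha_j .
\end{equation}
Since $X$ is tangent to $a_j$ and $b_j$, equation (\ref{jump}) says that $\nabla$
preserves the gluing conditions in (\ref{V}). Away from $S$ we have
\[
\nabla(h\gamma)=\big(Xh+(m-m_{\rm loc})h\big)\gamma .
\]
So the defect of $\nabla f$ consists of at most one simple pole, relative to
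$\mathcal O(D)$, at each $x_i$. Hence (\ref{dec}) holds with $N=N_0$, and
Proposition \ref{p:direct} applies.
\end{proof}

\begin{exam}
Let $g=0$. By Proposition \ref{p:number}, $s$ sources suffice for a general
motion of the spectral parameters of $s$ solitons together with their phases.

If only the phases move, as in \cite{YLZ}, about half as many suffice. Take
$X=\pa_\tau$ and $m=\sum_{i=1}^Nc_i/(z-x_i)$. Condition (\ref{jump}) becomes
\[
\sum_{i=1}^Nc_i\Big(\frac1{x_i-a_j}-\frac1{x_i-b_j}\Big)
=\frac{\dot\alpha_j}{\alpha_j},\qquad j=1,\dots,s .
\]
By Lemma \ref{l:terr}, for a general right side this system is locally solvable
with $N=\lceil s/2\rceil$. The $s$-soliton Lax operator of \cite{YLZ} then solves
the exDKPH with only $\lceil s/2\rceil$ sources, namely $\psi_i=c_i\Psi_l(x_i)$.
\end{exam}

\section{One-source solutions for exDKPH}

We call a datum \emph{real} if $s=0$ and the following hold. The curve has an
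antiholomorphic involution with $g+1$ fixed ovals. The points $P$ and $Q$ lie on
one oval, and $z$ is real on it. The divisor $D$ consists of one point on each of
the other ovals.

For a real datum, every real $(t,\tau)$ is regular at every $l$, by a standard
argument. If $H(l,l-1)\neq0$, it contains a nonzero real function $f$. As a
section of a line bundle of degree $g-1$, it has $g-1$ zeros. But $(f)+D$ has odd
degree on each of the $g$ ovals that carry $D$, which gives at least $g$ zeros.

\subsection{A moving branch point}

Consider the curve
\[
y^2=\prod_{j=0}^g(\lambda-e_j)(\lambda-e_j').
\]
Let $P,Q$ be its points at infinity, with $y\sim\lambda^{g+1}$ at $P$. Let
$z=\lambda+O(1)$ be a fixed function of $\lambda$ near infinity. Let $s=0$, and
let $D$ be the sum of the branch points $e_1,\dots,e_g$. Put
\[
\eta=y\prod_{j=1}^g(\lambda-e_j)^{-1}.
\]
Splitting a function into its even and odd parts in $y$ shows that
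\[
V=\{F(\lambda)+G(\lambda)\eta:\ F,G\text{ entire}\}.
\]
Write $\Psi_l=F_l+G_l\eta$.

\begin{prop}\label{p:branch}
Let $e_g'=\varepsilon(\tau)$ be any holomorphic function, and let the other branch
points be distinct constants. Suppose that $\varepsilon$ avoids them, except that
for $g\ge1$ it may equal $e_g$ at isolated values of $\tau$. Then $L$ solves the
exDKPH with one source, where
\[
\psi(l)=-\tfrac12\,\dot\varepsilon\,G_l(\varepsilon)
\]
and $\phi$ is given by (\ref{src}) with $\pi=[\eta/(\lambda-\varepsilon)]$. When
$\varepsilon=e_g$, the operator $L$ is that of the datum of genus $g-1$ obtained
by deleting $e_g$ and $e_g'$.
\end{prop}
\begin{proof}
Where $\varepsilon\ne e_g$, let $\nabla=X$ be $\pa_\tau$ at fixed $\lambda$. It
satisfies (L1) and (L2), and
$X\eta=-\frac12\dot\varepsilon\,\eta/(\lambda-\varepsilon)$. Hence
\[
[\nabla(F+G\eta)]=-\tfrac12\,\dot\varepsilon\,G(\varepsilon)\,
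\Big[\frac{\eta}{\lambda-\varepsilon}\Big],
\]
and Proposition \ref{p:direct} applies.

To pass through $\varepsilon=e_g$, we describe $H(l,l-1)$ as the space of pairs
of entire functions with
\[
(F+G\eta)e^{-\xi}=O(\lambda^{l-1}),\qquad F-G\eta=O(\lambda^{-l}),
\qquad\lambda\to\infty .
\]
Here $\eta$ denotes the branch with $\eta\sim\lambda$. These conditions define a
vector bundle of rank two on the $\lambda$-sphere. Its transition matrix is
holomorphic in $(t,\tau)$, also when $\varepsilon=e_g$. At that value $\eta$
becomes the corresponding function for the datum of genus $g-1$. So at a regular
point of that datum the bundle has $H^0=H^1=0$.

The functions $\Psi_l$ and $\chi(l)=F+G\eta+\eta/(\lambda-\varepsilon)$ solve
inhomogeneous problems for this bundle with holomorphic data. They are therefore
holomorphic in $(t,\tau)$ near such a point. Equations (\ref{ex}) persist by
continuity.
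\end{proof}

Suppose that $z$ and the branch points are real. Suppose also that the closed
intervals with endpoints $e_j,e_j'$, $j\ge1$, are disjoint and lie strictly
between $e_0$ and $e_0'$. Then all the data in Proposition \ref{p:branch} are
real, including the one of genus $g-1$. The solution is real and has no
singularities for real $(t,\tau)$, even while a gap opens or closes.

\begin{exam}
Take $g=0$, $k=1$, $z=\lambda-1$ and $t_2=t_3=\dots=0$. Put
$\beta=(\varepsilon+e_0)/2$, $r=(\varepsilon-e_0)/4$ and $x=t_1+\tau$. After
rescaling $\psi$ and $\phi$ by reciprocal functions of $\tau$, the solution is
\begin{gather*}
L=\D+\beta+r^2\G^{-1},\\
\psi=-\tfrac12\dot\varepsilon\,(l+rx)\,r^le^{(r+\beta-1)x},\qquad
\phi=r^{-l-1}e^{-(r+\beta-1)x}.
\end{gather*}
Direct multiplication gives
$[\psi\D^{-1}\phi,L]=\frac12\dot\varepsilon\,(1+r\G^{-1})=L_\tau$, and
$[B_1,L]=0$.
\end{exam}

\subsection{Joining two solutions}

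A constant datum gives a solution of (\ref{ex}) without sources. The vacuum
$L=\D$ is one of these, with type $(0,0)$.

\begin{prop}\label{p:join}
Let $L_0$ and $L_1$ be the Lax operators of two constant data of any types. There
is a solution of the exDKPH with one source, defined for all real $\tau$, such
that:
\begin{enumerate}
\item[(a)] at each $\tau$, $L$ is the Lax operator of a datum;
\item[(b)] $\psi=\phi=0$ outside $0<\tau<1$;
\item[(c)] $L=L_0$ for $\tau\le0$, and $L=L_1+O(\D^{-M})$ for $\tau\ge1$.
\end{enumerate}
The solution is meromorphic in $t$ and, off its poles, $C^\infty$ in $\tau$. If
both data are real, it can be chosen real and $C^\infty$ for all $l$ and all real
$(t,\tau)$.
\end{prop}

Since $M$ may be taken as large as we wish, any finite number of the fields
$f_0,f_1,\dots$ reach their targets exactly. This includes all the fields of
both types of DKPESCS.

\begin{proof}
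By a \emph{move} we mean a holomorphic family of data, with parameter $\nu$ in a
disc, that satisfies (\ref{dec}) with $N=1$ or is of the kind in Proposition
\ref{p:branch}.

\emph{Chains of moves.} The exponent $\xi$ contains $t_k$ and $\tau$ only through
$t_k+\tau$. So, by (\ref{exa}), equation (\ref{exb}) for a move is equivalent to
\[
\pa_\nu L=[\psi\D^{-1}\phi,L],
\]
where the derivative is taken at fixed $t$ and $\tau$. We may therefore
substitute any smooth function $\nu(\tau)$, provided $\psi$ is multiplied by
$\dot\nu$.

Choose $\nu(\tau)$ constant near the ends of a time interval. Multiply $\phi$ by
a smooth function of $\tau$ that equals $1$ on the support of $\dot\nu$ and
vanishes near the ends. In this way any finite chain of moves gives a smooth
solution satisfying (a) and (b). The substitution (\ref{gauge}) is allowed
between moves.

We identify two data that differ only by a change $z\mapsto z+O(z^{-M})$. Such a
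change alters $\xi$ by $O(z^{-1})$, so it leaves $\Psi_l$ unchanged. Since
$L\Psi=z\Psi$, it alters $L$ by $O(\D^{-M})$. Moreover, a move remains a move if
the same change of $z$ is made for all $\nu$. Thus being joined by a chain of
moves is an equivalence relation on the identified data. It suffices to show
that there is only one class.

\emph{Data of the same type.} By (\ref{gauge}) we may assume that $D=D_+-D_-$,
where $\deg D_-=g+1$ and $S'=S+D_++D_-$ consists of distinct points. This is
possible because divisors of degree at least $2g+1$ are very ample. Order these
points. The identified data have no automorphisms. They form a connected complex
manifold $\cB$ with a universal family, and its tangent space is
\[
H^1\big(C,\Theta(-S'-(M+1)P)\big)\oplus\mathbb C^s .
\]
The first summand is dual to $H^0(C,2K+S'+(M+1)P)$. A nonzero element of this
space cannot vanish on all of $C\setminus S'$. So the Schiffer classes at
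suitable points $x_i\notin S'$ form a basis of the first summand.

Extend the $x_i$ and their coordinates to the nearby curves. The classes
$\sigma(x_i)$ and the fields $\pa/\pa\alpha_j$ then form a local holomorphic
frame on $\cB$. An integral curve of $\pa/\pa\alpha_j$ is a move by Example
\ref{e:const}.

Along an integral curve of $\sigma(x_i)$, apply (\ref{KS}) with $S'+(M+1)P$ in
place of $S$. It gives a lift $X$ with one simple pole, which is tangent to $S'$
and preserves $z$ modulo $O(z^{-M})$. Transporting $z$ by $X$ turns the integral
curve into a move, by Example \ref{e:loew}.

By the inverse function theorem, the composition of the flows of this frame
covers a neighbourhood of the starting point. So every class meets $\cB$ in an
open set. As $\cB$ is connected, it lies in one class.

\emph{Data of different types.} In Example \ref{e:const}, let $\alpha_s=\nu$ pass
through $0$, with the other $\alpha_j$ fixed. This move joins the types $(g,s)$
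and $(g,s-1)$. Proposition \ref{p:branch} joins the types $(g,0)$ and $(g-1,0)$.
Hence there is only one class.

\emph{Real data.} Use $S'=P+Q+D$ in the definition of $\cB$. The real data form an
open subset of the real locus of $\cB$. We claim that this subset is connected.

The ovals divide $C$ into two planar halves. Take the half on which
$\operatorname{Im}z>0$ near $P$. By Koebe's theorem it is conformal to the upper
half of a $u$-plane with $g$ disjoint discs removed, where $P=\infty$, $Q=0$ and
$z=u+O(1)$. The datum is specified by the discs, one point on each of their
boundaries, and finitely many real coefficients of $z(u)$. These parameters form
a connected set, which proves the claim.

A nonzero quadratic differential cannot vanish on an oval. So the points $x_i$,
and with them the frame, can be chosen real. Its flows in real time join all
real data of genus $g$. The real families described after Proposition
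\ref{p:branch} join consecutive genera. The whole chain thus consists of real
data. Every real $(t,\tau)$ is regular for them, so the solution is real and has
no singularities.
\end{proof}

\end{document}
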